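# A short proof of Chan's theorem on spin representations and solvable points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan showed that the spin representations of a noncrystallographic reflection group map onto its solvable points, with the Casimir eigenvalue equal to the squared length of the point. We give a simpler proof using a square root $T$ of the Casimir element. In dihedral type, $T$ acts as Clifford multiplication by the solvable point itself. In types $H_3$ and $H_4$, averaging $T^2$ over all chambers reduces the eigenvalues to characters of $SU(2)$ at three angles.

## 1. The theorem and what is new

As in [Ch], let $R\subset V$ be a root system of type $I_2(n)$ with $n\ge3$, $H_3$ or $H_4$. Let $W$ be its reflection group and $\Delta$ a set of simple roots. We normalize $\langle\alpha,\alpha\rangle=2$ and identify roots with coroots. Fix a $W$-invariant function $c:R\to\mathbb R$. For $\gamma\in V$ put

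$$P(\gamma)=\{\alpha\in R:\langle\alpha,\gamma\rangle=c_\alpha\},\qquad Z(\gamma)=\{\alpha\in R:\langle\alpha,\gamma\rangle=0\},$$

and $\operatorname{ind}(\gamma)=|P(\gamma)|-|Z(\gamma)|$.

The point $\gamma$ is *distinguished* if $\operatorname{ind}(\gamma)=\dim V$. It is *solvable* if there is $J\subseteq\Delta$ such that $\operatorname{ind}(\gamma)=|J|$ and $\gamma$ is conjugate to a point of $\operatorname{span}J$ that is distinguished for the parabolic subsystem $R_J$. Let $\mathcal V_{\rm sol}$ be the set of $W$-orbits of solvable points.

The pin cover $\widetilde W$ is generated by the elements $f_\alpha=\alpha/\sqrt2$ of the Clifford algebra with relations $v^2=-\langle v,v\rangle$. Write $z$ for its central element $-1$. Genuine representations of $\widetilde W$ are modules over $A=\mathbb C[\widetilde W]/(z+1)$. The Casimir element is

$$\Omega=-\frac12\sum_{\alpha,\beta>0,\ s_\alpha\beta<0}c_\alpha c_\beta f_\alpha f_\beta\in A .$$

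It acts on each irreducible genuine representation $\chi$ by a scalar $\chi(\Omega)$ (see Lemma 1). Write $\chi\sim\chi\otimes\operatorname{sgn}$.

**Theorem** (Chan [Ch]). *There is a unique surjective map $\Phi:\operatorname{Irr}_{\rm gen}(\widetilde W)/{\sim}\to\mathcal V_{\rm sol}$ such that $\chi(\Omega)=\langle\gamma,\gamma\rangle$ for $\gamma\in\Phi([\chi])$. It is bijective if and only if $c\not\equiv0$ and one of the following holds:*

1. *$R=I_2(n)$ with $n$ odd, or $R=H_3$.*
2. *$R=I_2(n)$ with $n$ even, and the values $c',c''$ of $c$ on the two orbits of roots satisfy $c'\cos(k\pi/n)\ne c''\cos(l\pi/n)$ for all integers $k,l$ of opposite parity with $\cos(k\pi/n),\cos(l\pi/n)\neq\pm1$.*

### Previous work

The element $\Omega$ comes from [Ci] and [BCT]. Ciubotaru [Ci] constructed the analogous surjection for Weyl groups case by case. Ciubotaru and He [CH] gave a uniform proof through Springer theory, which does not apply to noncrystallographic groups.

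The only proof of the theorem above that I know is Chan's. It uses:

- the Heckman–Opdam classification of distinguished points [HO] in all three types;
- the character tables of the double covers, including Read's table for the group of order $28800$;
- counts, by angle, of the pairs of positive roots with $s_\alpha\beta<0$;
- several trigonometric summations in the dihedral case.

It leaves the bijectivity criterion (2), and the determination of the solvable points outside odd dihedral type, to computations that are not written out.

### What is new

* **Dihedral type** is proved from scratch. One argument gives $\chi(\Omega)=\langle\gamma,\gamma\rangle$ for all $n$ and $c$ without evaluating either side. It needs no character table, trigonometric sum or prior classification.
* **Types $H_3$ and $H_4$** need neither Read's table nor the counts of pairs of positive roots. One averaging formula replaces both.
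* The steps omitted in [Ch] are proved here.

The proof is not uniform. In types $H_3$ and $H_4$ it uses, as Chan's does, the Heckman–Opdam list of distinguished points, which says nothing about $\widetilde W$. The comparison with that list consists of sixteen sums of squares.

### Reduction

It suffices to prove two statements.

**(A)** Distinct solvable orbits have distinct lengths.

**(B)** The set of their squared lengths equals the set of scalars $\chi(\Omega)$.

Indeed, $\chi(\Omega)$ depends only on $[\chi]$, because $\Omega$ is even. So (A) and (B) give existence, uniqueness and surjectivity of $\Phi$. The map is then bijective exactly when $\chi(\Omega)$ separates the classes $[\chi]$.

## 2. The square root

Put $e_\alpha=\sqrt{-2}\,f_\alpha\in A$. The relation $f_\alpha f_\beta f_\alpha=f_{s_\alpha\beta}$ and the definitions give

$$e_\alpha^2=2,\qquad e_{-\alpha}=-e_\alpha,\qquad e_\beta e_\alpha=-e_\alpha e_{s_\alpha\beta}.$$

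Define

$$T=\frac12\sum_{\alpha>0}c_\alpha e_\alpha .$$

**Lemma 1.** *We have $T^2=\Omega$, and $e_\alpha T+Te_\alpha=2c_\alpha$ for each simple root $\alpha$. The element $\Omega$ is central and does not depend on the positive system.*

*Proof.* Fix $\alpha>0$. The map $s_\alpha$ permutes the roots $\beta>0$ with $s_\alpha\beta>0$, and $-s_\alpha$ permutes the other positive roots. Hence

$$e_\alpha T+Te_\alpha=\frac12e_\alpha\sum_{\beta>0}c_\beta(e_\beta-e_{s_\alpha\beta})=\sum_{\beta>0,\ s_\alpha\beta<0}c_\beta e_\alpha e_\beta .$$

Multiplying by $c_\alpha/4$ and summing over $\alpha>0$ gives $T^2=\Omega$.

For simple $\alpha$ only $\beta=\alpha$ occurs on the right, which therefore equals $2c_\alpha$. It follows that $T^2$ commutes with these generators $e_\alpha$, so it is central.

Conjugation by any $e_\alpha$ sends $T$ to minus the corresponding element for the reflected positive system. So all positive systems give the same $T^2$. ∎

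The cancellation used here already appears with the definition of $\Omega$ in [Ci]. The anticommutation relation resembles that of the spin Jucys–Murphy elements of Sergeev and Nazarov. Our contribution is the use made of these identities below.

## 3. Dihedral type

Identify $V$ with $\mathbb C$. The roots are $\beta_j=\sqrt2\exp(\pi ij/n)$ for $j\in\mathbb Z/2n$, and $\beta_0,\beta_{n-1}$ are simple. Put $c'=c_{\beta_0}$ and $c''=c_{\beta_{n-1}}$, and let

$$D=\{d:0\le d<n,\ \ d\equiv n-1 \bmod 2\}.$$

For $d\in D$, let $E_d$ be the real span of $\beta_0$ and $\beta_d$. Define $\gamma_d\in E_d$ by

$$\langle\beta_0,\gamma_d\rangle=c',\qquad\langle\beta_d,\gamma_d\rangle=c''. \tag{3.1}$$

The case $d=0$ occurs only for odd $n$. Then $c'=c''$ and $\gamma_0=c'\beta_0/2$.

**Proposition 2.** *The classes $[\chi]$ are indexed by $D$. On the class $d$, the element $T$ acts as Clifford multiplication by $\gamma_d$. In particular $\chi(\Omega)=\langle\gamma_d,\gamma_d\rangle$.*

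*Proof.* Let $\mathrm{Cl}(E_d)$ be the complexified Clifford algebra with relations $uv+vu=2\langle u,v\rangle$. A product of two unit vectors at angle $\theta$ has the form $\cos\theta+I\sin\theta$ with $I^2=-1$. The same calculation in $\widetilde W$ shows that $e=e_{\beta_0}$ and $e'=e_{\beta_{n-1}}$ satisfy

$$e^2=e'^2=2,\qquad (ee'/2)^n=(-1)^{n-1}.$$

These relations present $A$, since they leave at most $2n=\dim A$ independent monomials. As $d\equiv n-1 \bmod 2$, the vectors $\beta_0,\beta_d$ satisfy them too. So $e\mapsto\beta_0$, $e'\mapsto\beta_d$ defines a surjection $A\to\mathrm{Cl}(E_d)$.

For $d>0$ this gives one simple module, of dimension two. For $d=0$ it gives two of dimension one, exchanged by $\operatorname{sgn}$. The even element $ee'+e'e$ acts by $4\cos(d\pi/n)$, so different $d$ give different classes. The squares of the dimensions add up to $2n$, so there are no other simple modules.

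The image of $T$ is odd and $\dim E_d\le2$, so this image is a vector. By Lemma 1 it satisfies (3.1). Hence it equals $\gamma_d$. ∎

**Proposition 3.** *Let $c\not\equiv0$. The solvable orbits are the $W\gamma_d$ with $d\in D$, and* (A) *holds. For odd $n$ these orbits are pairwise distinct. For even $n$ they are pairwise distinct exactly under condition* (2) *of the Theorem.*

*Proof.* Since $\operatorname{ind}(0)<0$, a solvable point is nonzero and has index at least $1$. So let $\gamma\neq0$. A line meets a circle at most twice. Hence each orbit of roots contributes at most two elements to $P=P(\gamma)$, and if it contributes two, then $\gamma$ lies on their bisector. Also $|Z(\gamma)|$ is $2$ on a mirror and $0$ elsewhere.

*Odd $n$.* There is one orbit of roots, and no root line is a mirror. The bisector of two roots is a root line or a mirror.

Since $|P|\le2$, a solvable point lies on no mirror. It therefore lies on a root line, either because $|J|=1$ or because $|P|=2$. Conversely, let $\gamma$ lie on a root line with $P\ne\emptyset$. Then $P$ is symmetric about that line. So either $P$ is a pair, or $P=\{\beta\}$ and $\gamma=c'\beta/2$. In both cases $\gamma$ is solvable.

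The solvable points are thus

$$\frac{c'\beta}{2\cos(k\pi/n)},\qquad \beta\in R,\quad 0\le k<n/2, \tag{3.2}$$

and they are distinguished exactly when $k>0$. Taking $\beta=\beta_k$ gives $\gamma_{2k}$. Different $k$ give different lengths.

*Even $n$.* The two orbits consist of the $\beta_j$ with $j$ even and with $j$ odd. The root lines are the mirrors, and the bisector of two roots in one orbit is a mirror. We claim that $\gamma$ is solvable if and only if $P$ meets both orbits.

Off the mirrors, only $J=\Delta$ is possible and each orbit contributes at most one root, so the claim holds. On a mirror, solvability forces $|P|\ge3$, so both orbits contribute. Conversely, suppose both contribute. Each contribution is symmetric about the mirror, so it is a pair or a single root on the mirror. The two roots on the mirror lie in the same orbit. So either $|P|=4$ and $\gamma$ is distinguished, or $|P|=3$ and $\gamma=c_\beta\beta/2$ is solvable with $|J|=1$. This proves the claim.

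A rotation in $W$ moves an even root of $P$ to $\beta_0$. Using complex conjugation, which lies in $W$, we may also assume that $P$ contains some $\beta_d$ with $d\in D$. So the solvable orbits are the $W\gamma_d$.

All the $\gamma_d$ have the same real part. Two of them with equal length are therefore equal or complex conjugate. This proves (A).

It also shows that two of the orbits $W\gamma_d$ coincide if and only if some point $\gamma$ satisfies

$$\beta_0,\beta_p,\beta_q\in P(\gamma),\qquad p,q\text{ odd},\quad p\not\equiv\pm q \pmod{2n}.$$

Write $p=l+k$ and $q=l-k$. The conditions on $p,q$ say that $k,l$ are integers of opposite parity, neither divisible by $n$. The point must lie on the bisector of $\beta_p$ and $\beta_q$, say $\gamma=t\beta_l/2$. The requirement becomes

$$(c',c'')=t\,\bigl(\cos(l\pi/n),\ \cos(k\pi/n)\bigr).$$

The two cosines cannot both vanish, since that would give $k\equiv l \pmod n$ with $n$ even. So $t$ exists if and only if $c'\cos(k\pi/n)=c''\cos(l\pi/n)$. ∎

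Propositions 2 and 3 prove the Theorem in dihedral type when $c\not\equiv0$.

## 4. Types $H_3$ and $H_4$

Here $c$ is constant. Suppose $c\ne0$. Points scale by $c$ and $\Omega$ by $c^2$, so we may take $c=1$.

Put $\tau=(1+\sqrt5)/2$ and $\bar\tau=1-\tau=-\tau^{-1}$. Give $\mathbb R^4$ the inner product $\langle x,y\rangle=\frac12\sum x_iy_i$. In the standard model (cf. [Hu, §2.13]), the $120$ roots of $H_4$ are the even permutations, with arbitrary signs, of

$$(2,0,0,0),\qquad(1,1,1,1),\qquad(\tau,1,\tau^{-1},0). \tag{4.1}$$

The $30$ roots with last coordinate $0$ form $H_3$. Reading off first coordinates, the numbers of roots at angles $\pi/5,\ \pi/3,\ 2\pi/5,\ \pi/2$ from a given root are

$$4,\ 4,\ 4,\ 4\ \text{ in }H_3,\qquad 12,\ 20,\ 12,\ 30\ \text{ in }H_4. \tag{4.2}$$

### 4.1. The eigenvalues

By Lemma 1, every unit vector $v$ off the mirrors gives

$$\Omega=\Bigl(\frac14\sum_{\alpha\in R}\operatorname{sign}\langle\alpha,v\rangle\,e_\alpha\Bigr)^2 .$$

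A uniformly random hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$. This is the classical observation behind the Sheppard–Grothendieck identity. Averaging over $v$ therefore gives

$$\Omega=\frac18\sum_{\alpha,\beta\in R}\Bigl(1-\frac{2\theta_{\alpha\beta}}{\pi}\Bigr)f_\alpha f_\beta^{-1}, \tag{4.3}$$

where $\theta_{\alpha\beta}$ is the angle between $\alpha$ and $\beta$.

Let $G\subset SU(2)$ be the binary icosahedral group. We use two classical facts [CS, Mc].

* The even subgroup of $\widetilde W$ is $G\subset\mathrm{Spin}(3)=SU(2)$ in type $H_3$. It is $G\times G\subset\mathrm{Spin}(4)=SU(2)^2$ in type $H_4$, where $z=(-1,-1)$.
* The group $G$ has nine irreducible representations. Six are the restrictions $\mathbf 1,\dots,\mathbf 6$ from $SU(2)$, where $\mathbf p$ has character $\sin p\theta/\sin\theta$ at an element with eigenvalues $e^{\pm i\theta}$. The others are the Galois conjugates $\mathbf 2',\mathbf 3'$ and $\mathbf 4'=\mathbf 2\otimes\mathbf 2'$.

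The values we need follow at once. The element $-1$ acts by $-1$ in the first four columns and by $1$ in the last five.

| $\theta$ | **2** | **2′** | **4** | **6** | **1** | **3** | **3′** | **4′** | **5** |
|---|---|---|---|---|---|---|---|---|---|
| $\pi/5$ | $\tau$ | $\bar\tau$ | $1$ | $-1$ | $1$ | $\tau$ | $\bar\tau$ | $-1$ | $0$ |
| $\pi/3$ | $1$ | $1$ | $-1$ | $0$ | $1$ | $0$ | $0$ | $1$ | $-1$ |
| $2\pi/5$ | $-\bar\tau$ | $-\tau$ | $-1$ | $1$ | $1$ | $\bar\tau$ | $\tau$ | $-1$ | $0$ |

By Clifford theory for a subgroup of index two, the classes $[\chi]$ correspond to the irreducible genuine representations of the even subgroup, up to conjugation by an odd element.

In type $H_3$, a lift of $-1\in W$ is odd and central. So the classes are indexed by $\sigma\in\{\mathbf2,\mathbf2',\mathbf4,\mathbf6\}$.

In type $H_4$, odd elements exchange the two factors. So the classes are indexed by the twenty products $\sigma\boxtimes\rho$, with $\sigma$ as before and $\rho\in\{\mathbf1,\mathbf3,\mathbf3',\mathbf4',\mathbf5\}$.

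The element $g=f_\alpha f_\beta^{-1}$ satisfies $g+g^{-1}=2\cos\theta_{\alpha\beta}$ in the Clifford algebra. Hence each of its $SU(2)$-components has eigenvalues $e^{\pm i\theta_{\alpha\beta}}$. Let $\sigma_1,\sigma_2,\sigma_3$ be the entries of column $\sigma$ divided by $\dim\sigma$, and define $\rho_1,\rho_2,\rho_3$ likewise.

Take normalized traces in (4.3) and use (4.2). The roots $\beta$ and $-\beta$ contribute equally, and the three acute angles have weights $\frac35,\frac13,\frac15$. We obtain

$$\chi(\Omega)=\begin{cases}\frac{15}2+18\sigma_1+10\sigma_2+6\sigma_3&(H_3),\\[3pt] 30+216\,\sigma_1\rho_1+200\,\sigma_2\rho_2+72\,\sigma_3\rho_3&(H_4).\end{cases}$$

The values are as follows.

| $\sigma$ | $H_3$ | $H_4$: $\rho=\mathbf1$ | $\mathbf3$ | $\mathbf3'$ | $\mathbf4'$ | $\mathbf5$ |
|---|---|---|---|---|---|---|
| **2** | $\frac{31}2+6\sqrt5$ | $166+72\sqrt5$ | $66+24\sqrt5$ | $6$ | $46-18\sqrt5$ | $10$ |
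| **2′** | $\frac{31}2-6\sqrt5$ | $166-72\sqrt5$ | $6$ | $66-24\sqrt5$ | $46+18\sqrt5$ | $10$ |
| **4** | $8$ | $16$ | $36+12\sqrt5$ | $36-12\sqrt5$ | $\frac{17}2$ | $40$ |
| **6** | $\frac{11}2$ | $6$ | $26-8\sqrt5$ | $26+8\sqrt5$ | $36$ | $30$ |

Thus $H_3$ has four classes and four distinct eigenvalues, while $H_4$ has twenty classes and seventeen distinct eigenvalues.

### 4.2. The distinguished points

Take the simple roots

$$\alpha_1=(2,0,0,0),\quad \alpha_2=(-\tau,-1,\tau^{-1},0),\quad \alpha_3=(0,2,0,0),\quad \alpha_4=(0,-1,-\tau,\tau^{-1}).$$

The point $y$ with $\langle\alpha_i,y\rangle=x_i$ has coordinates

$$y_1=x_1,\quad y_2=x_3,\quad y_3=\tau(2x_2+\tau y_1+y_2),\quad y_4=\tau(2x_4+y_2+\tau y_3). \tag{4.4}$$

For $H_3$, omit $\alpha_4$ and $y_4$.

We quote the following result of Heckman and Opdam [HO, §4], with coordinates as reproduced in [Ch].

> There are exactly $4$ orbits of distinguished points in type $H_3$ and exactly $17$ in type $H_4$. The points whose coordinates $(x_i)$ appear below are distinguished.

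The second column is computed from (4.4). The third is half the sum of the squares of its entries.

| $(x_i)$ | $y$ | $\langle y,y\rangle$ |
|---|---|---|
| **Type $H_3$** | | |
| $(1,1,1)$ | $\delta_1=(1,\ 1,\ 1+4\tau)$ | $\frac{31}2+6\sqrt5$ |
| $\tau^{-2}(1,1,\tau)$ | $\delta_2=(2-\tau,\ \tau-1,\ 2\tau)$ | $\frac{11}2$ |
| $\tau^{-2}(1,1,\tau^2)$ | $\delta_3=(2-\tau,\ 1,\ 3\tau-1)$ | $8$ |
| $\tau^{-4}(\tau^2,\tau,1)$ | $\delta_4=(2-\tau,\ 5-3\tau,\ 2)$ | $\frac{31}2-6\sqrt5$ |
| **Type $H_4$** | | |
| $(1,1,1,1)$ | $(\delta_1,\ 5+12\tau)$ | $166+72\sqrt5$ |
| $\tau^{-2}(1,1,\tau,1)$ | $(\delta_2,\ 1+6\tau)$ | $36+12\sqrt5$ |
| $\tau^{-2}(1,1,\tau,\tau^2)$ | $(\delta_2,\ 3+6\tau)$ | $46+18\sqrt5$ |
| $\tau^{-2}(1,1,\tau^2,\tau^2)$ | $(\delta_3,\ 2+8\tau)$ | $66+24\sqrt5$ |
| $\tau^{-4}(\tau^2,\tau,1,\tau^3)$ | $(\delta_4,\ 1+4\tau)$ | $30$ |
| $\tau^{-4}(\tau^2,\tau,1,1+3\tau)$ | $(\delta_4,\ 5+2\tau)$ | $36$ |
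| $\tau^{-4}(\tau^2,\tau,1,\tau^4)$ | $(\delta_4,\ 6\tau-1)$ | $40$ |
| $\frac12\tau^{-3}(1,\tau,\tau,1)$ | $\frac12(2\tau-3,\ 2-\tau,\ 4\tau-4,\ 3+3\tau)$ | $\frac{17}2$ |
| $\tau^{-3}(0,1,\tau,\tau)$ | $(0,\ 2-\tau,\ 3-\tau,\ 4\tau-1)$ | $16$ |
| $\tau^{-2}(1,1,0,\tau^2)$ | $(2-\tau,\ 0,\ 2\tau-1,\ 1+5\tau)$ | $26+8\sqrt5$ |
| $\tau^{-3}(0,1,\tau,0)$ | $(0,\ 2-\tau,\ 3-\tau,\ 1+2\tau)$ | $10$ |
| $\tau^{-2}(0,1,0,0)$ | $(0,\ 0,\ 2\tau-2,\ 2\tau)$ | $6$ |

Consider the map that replaces $\sqrt5$ by $-\sqrt5$ and exchanges the first two coordinates. By (4.1) it permutes $R$, and it conjugates inner products. So it preserves distinguished points and conjugates their squared lengths.

The numbers in the last column, together with their conjugates, are exactly the $4$ and $17$ eigenvalues found in §4.1. Since there are only $4$ and $17$ orbits, each eigenvalue is the squared length of exactly one distinguished orbit, and every such orbit occurs. Statements (A) and (B) now follow from the next lemma.

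### 4.3. There are no other solvable points

**Lemma 4.** *In types $H_3$ and $H_4$ with $c=1$, every solvable point is distinguished.*

*Proof.* Let $\gamma\in\operatorname{span}J$ be distinguished for $R_J$, with $J\ne\Delta$. We show that $\operatorname{ind}(\gamma)<|J|$. This is clear for $J=\emptyset$. Below, $b=(b_1,b_2,b_3,b_4)$ denotes a root. Note that $0,1,\tau,\tau^{-1}$ are distinct modulo $2\mathbb Z[\tau]$.

*Case 1: $J$ is not of type $H_3$.* The components of $J$ have type $A_1$, $A_2$, $I_2(5)$ or $A_3$.

The distinguished points of $A_1$ are the $\alpha/2$. By (3.2), those of $A_2$ and $I_2(5)$ have the form $\epsilon\alpha$ with $\epsilon\in\{1,\tau,\tau^{-1}\}$. In these three types the index never exceeds the rank. So a distinguished point of a product is distinguished in each factor.

In the usual model of $A_3$, let $m_t$ be the number of coordinates equal to $t$. The index is $4-\frac12\sum_t(m_t-m_{t+1})^2$. It equals $3$ only at the permutations of $\frac12(3,1,-1,-3)$. These points have the form $(3\alpha+\beta)/2$ with $\alpha\perp\beta$.

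The symmetries of $R$ are transitive on roots and on pairs of orthogonal roots. In $H_4$ they are transitive on ordered such pairs, since a root has stabilizer $W(H_3)$. This leaves three possibilities.

* The point $\gamma$ is a nonzero multiple of a root. Then $\operatorname{ind}(\gamma)\le0$ by (4.2).
* $|J|=2$ and $\gamma=(1,1,0,0)$. A root in $P\cup Z$ has $b_1\equiv b_2 \bmod 2$, so it has integer coordinates. Hence $(|P|,|Z|)$ is $(2,2)$ in $H_3$ and $(6,12)$ in $H_4$.
* $|J|=3$ and $\gamma=(3,1,0,0)$ or $(2\epsilon,1,0,0)$. A root in $P\cup Z$ has integer coordinates in the first case, and $b_2\in\{0,\pm2\}$ in the second. So $Z$ consists of the four roots with $b_1=b_2=0$. The set $P$ consists of $(0,2,0,0)$ and the four roots with $(b_1,b_2)=(1,-1)$ or $(\epsilon^{-1},0)$, respectively. Hence $\operatorname{ind}(\gamma)=1$.

*Case 2: $J$ is of type $H_3$.* We may take $\gamma=(\delta_j,0)$. The roots with $b_4=0$ contribute $3$ to the index, and $\pm(0,0,0,2)$ contribute $-2$. It remains to show that the roots with $b_4\not\equiv0 \bmod 2$ contribute at most $0$.

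For $j=1,2,4$, the table contains a point $(\delta_j,t)$ with $t\equiv1 \bmod 2$ and all $x_i\in\mathbb Z[\tau]$. Every root pairs with that point to give an element of $\mathbb Z[\tau]$. Hence $\langle b,\gamma\rangle\equiv b_4/2$ modulo $\mathbb Z[\tau]$, and the remaining roots lie in neither $P$ nor $Z$.

For $j=3$, the roots $(\pm1,\pm1,\pm1,\pm1)$ have irrational pairing with $\gamma$. For the other remaining roots, $2\langle b,\gamma\rangle$ is a signed sum of two entries, in different rows and columns, of

$$\begin{pmatrix}\delta_3\\ \tau\delta_3\\ \tau^{-1}\delta_3\end{pmatrix}=\begin{pmatrix}2-\tau&1&3\tau-1\\ \tau-1&\tau&2\tau+3\\ 2\tau-3&\tau-1&4-\tau\end{pmatrix}.$$

The only such sums equal to $2$ are $(2-\tau)+\tau$ and $(4-\tau)-(2-\tau)$. Allowing for the sign of $b_4$, they give at most four roots in $P$. The four roots $\pm(\tau,-\tau^{-1},0,\pm1)$ lie in $Z$. So the contribution is at most $0$. ∎

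This proves (A) and (B). By the counts at the end of §4.1, $\Phi$ is bijective for $H_3$ and is not bijective for $H_4$.

## 5. The zero parameter

If $c\equiv0$, then $\Omega=0$ and the index vanishes identically in every subsystem. So $J=\emptyset$ is forced, and $0$ is the only solvable point. Thus (A) and (B) hold. There are $\lceil n/2\rceil\ge2$, $4$ or $20$ classes $[\chi]$, according to type, so $\Phi$ is not bijective. This completes the proof of the Theorem. ∎

## References

[BCT] D. Barbasch, D. Ciubotaru, P. Trapa, *Dirac cohomology for graded affine Hecke algebras*, Acta Math. 209 (2012), 197–227.

[Ch] K. Y. Chan, *Spin representations of real reflection groups of non-crystallographic root systems*, arXiv:1204.2785.

[Ci] D. Ciubotaru, *Spin representations of Weyl groups and the Springer correspondence*, J. Reine Angew. Math. 671 (2012), 199–222; arXiv:1006.3823.

[CH] D. Ciubotaru, X. He, *Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index*, Adv. Math. 283 (2015), 1–50.

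[CS] J. H. Conway, D. A. Smith, *On Quaternions and Octonions*, A K Peters, 2003.

[HO] G. J. Heckman, E. M. Opdam, *Yang's system of particles and Hecke algebras*, Ann. of Math. 145 (1997), 139–173.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[Mc] J. McKay, *Graphs, singularities, and finite groups*, Proc. Sympos. Pure Math. 37 (1980), 183–186.
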